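# Sharp thresholds for measurable lower order perturbations of Feller generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn and Kunze proved that a Feller generator $A$ with a smoothing semigroup can be perturbed by a Lévy-type operator $B$ with measurable coefficients, provided there is a positive gap between the two orders. We replace the gap by a Dini condition and show that this condition is sharp. For Lévy generators we go beyond the Dini condition. For $A=-(-\Delta)^{\alpha/2}$ on $\mathbb R^d$, the martingale problem is well posed for all $B$ of size $|\xi|^\alpha(\log|\xi|)^{-\gamma}$ if and only if $\gamma>\max\{1/2,1-\alpha/d\}$. We also extend the Tanaka–Tsuchiya–Watanabe theorem on measurable drifts to all dimensions.

## 1. Introduction and results

### 1.1 Setting

Let $\mathcal D=C_c^\infty(\mathbb R^d)$. We write $\mathcal B_b$ for the bounded Borel functions, $\mathcal B_0$ for those vanishing at infinity, and $C_0$ for the continuous functions in $\mathcal B_0$. The supremum norm is $\|\cdot\|$, and "bp" means "bounded and pointwise".

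Throughout, $(T_t)$ is a conservative Feller semigroup whose generator $A$ has $\mathcal D$ as a core, as in [KK, Hypothesis 7.1]. The perturbation is
$$Bu(x)=b(x)\cdot\nabla u(x)+\int\big(u(x+y)-u(x)-y\cdot\nabla u(x)1_{|y|<1}\big)\mu(x,dy),$$
where $b$ and the positive kernel $\mu$ are Borel and $\sup_x\big(|b(x)|+\int 1\wedge|y|^2\,\mu(x,dy)\big)<\infty$. We study three properties of $L=A+B$.

* **(W)** The martingale problem for $(L,\mathcal D)$ has exactly one càdlàg solution for each initial law. The solutions form a Markov family. Its semigroup $S$ is conservative and strong Feller, and $t\mapsto S_tf(x)$ is continuous for $f\in C_b$.
* **(G)** The full generator $\{(u,g)\in\mathcal B_b^2:S_tu-u=\int_0^tS_sg\,ds\ \forall t\}$ is the bp-closure of $\{(u,Lu):u\in\mathcal D\}$.
* **(F)** $S$ is a Feller semigroup whenever
$$\lim_{|x|\to\infty}\mu(x,\{y:|x+y|\le M\})=0\quad\text{for all }M.\tag{V}$$

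Let $[u]_\rho$ be the $\rho$-Hölder seminorm if $0<\rho\le1$, and $[u]_\rho=[\nabla u]_{\rho-1}$ if $1<\rho\le2$. The smoothing hypothesis is
$$[T_tf]_\rho\le\varphi(t)\|f\|,\qquad f\in\mathcal B_b,\ 0<t<1,\tag{S}$$
with $\varphi:(0,1)\to[1,\infty)$ Borel. When (S) is used with $\rho\le1$ we assume, as [KK] do, that the *compensated drift vanishes*. This means $\int_{|y|<1}|y|\,\mu(x,dy)<\infty$ and $Bu(x)=\int(u(x+y)-u(x))\mu(x,dy)$.

For $0<r\le1$ we measure the size of $B$ at scale $r$ by
$$H_\rho(x,r)=\int\Big(1\wedge\frac{|y|}r\Big)^\rho\mu(x,dy)+1_{\rho>1}\frac{|b_r(x)|}r,\qquad b_r(x)=b(x)-\int_{r\le|y|<1}y\,\mu(x,dy).$$
Put $\ell(r)=\log(e/r)$. We say that $B$ has **order $(\alpha,\gamma)$** if $\sup_xH_2(x,r)\le Cr^{-\alpha}\ell(r)^{-\gamma}$. Here $H_2$ is Pruitt's function [Pr], and the condition says that the symbol of $B$ is $O(|\xi|^\alpha(\log|\xi|)^{-\gamma})$ uniformly in $x$.

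### 1.2 Known results

Kühn and Kunze [KK, Theorem 1.1] prove (W) and (G) if (S) holds with $\varphi\in L^1(0,1)$ and
$$\sup_x\int1\wedge|y|^\beta\,\mu(x,dy)<\infty\tag{1.1}$$
for some $\beta<\rho<2$. They obtain the Feller property under uniform tightness of $\mu(x,\cdot)$ at infinity, which implies (V). When $\varphi(t)=Ct^{-\rho/\alpha}$, their hypotheses require $\beta<\rho<\alpha$.

More is known for stable and stable-like $A$ of order $\alpha$; see Komatsu [Ko] and Chen–Wang [CWa]. The weakest condition on small jumps that I know of is due to Mikulevičius and Pragarauskas [MP, Assumption B]:
$$\lim_{\varepsilon\to0}\sup_x\int_{|y|\le\varepsilon}|y|^\alpha\mu(x,dy)=0.$$
It covers the class of order $(\alpha,\gamma)$ only for $\gamma>1$.

Now consider bounded measurable drifts and a Lévy process with exponent $\psi$. For $d=1$, Tanaka, Tsuchiya and Watanabe [TTW] proved well-posedness from every starting point if $\operatorname{Re}\psi(\xi)/|\xi|\to\infty$. In general dimension, [KK, §8.4] assumes $\int_0^1\|\nabla p_t\|_{L^1}dt<\infty$ for the transition density. For $\operatorname{Re}\psi\asymp|\xi|\log^\gamma|\xi|$ this again forces $\gamma>1$.

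Related recent work treats unbounded drifts for stable noise with $\alpha>1$ [KY], and kernels that are Hölder continuous in $x$ [CKP]. ABP and Sobolev estimates for irregular kernels of full order, including counterexamples, are studied in [A1, A2].

### 1.3 New results

**Theorem 1.** Assume (S) with $0<\rho\le2$, and
$$\lim_{\delta\to0}\ \sup_x\int_0^\delta H_\rho\big(x,\varphi(t)^{-1/\rho}\big)\,dt=0.\tag{D}$$
Then (W), (G) and (F) hold.

**Corollary 2.** Assume (S), and (1.1) with $0<\beta\le\rho$. Then (W), (G) and (F) hold in each of the following cases:

1. $\varphi\in L^1(0,1)$;
2. $\beta=1$ and $\varphi^{1/\rho}\in L^1(0,1)$;
3. $\beta<\rho$, $\beta\ne1$ and $\varphi(t)=o(t^{-\rho/\beta})$ as $t\to0$, with vanishing compensated drift if $\beta<1$.

Case 1 already contains [KK, Theorem 1.1]. For Lévy generators the Dini condition can be weakened.

**Theorem 3.** Let $A$ generate a Lévy process $Z$ with $\mathbb Ee^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$. Assume $\liminf_{|\xi|\to\infty}\operatorname{Re}\psi(\xi)/|\xi|^\alpha>0$ for some $0<\alpha<2$. Suppose that, for some $\kappa\in(1,2]$ with $\kappa(d-\alpha)<d$,
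$$\lim_{\delta\to0}\ \sup_x\int_0^\delta\big(r^\alpha H_2(x,r)\big)^\kappa\,\frac{dr}r=0.\tag{1.2}$$
Then (W) and (F) hold. If also $\operatorname{Re}\psi(\xi)/|\xi|\to\infty$, they hold for $L=A+B+v\cdot\nabla$ with any bounded Borel vector field $v$.

No symmetry, scaling or absolute continuity of the Lévy measure is assumed. Taking $\alpha=1$ and $B=0$, and using the equivalence of weak solutions and martingale solutions [Ku], we obtain the following.

**Corollary 4.** Let $Z$ be a Lévy process in $\mathbb R^d$ with $\operatorname{Re}\psi(\xi)/|\xi|\to\infty$, and let $v$ be bounded and Borel. Then $dX_t=v(X_t)\,dt+dZ_t$ has a weak solution, unique in law, from every starting point. Its semigroup is Feller and strong Feller.

Both theorems are sharp.

**Theorem 5.** Let $d\ge1$.

(a) Let $0<\alpha<2$, $A=-(-\Delta)^{\alpha/2}$ and $\gamma_*=\max\{1/2,1-\alpha/d\}$. There is a $B$ of order $(\alpha,\gamma_*)$ such that the martingale problem for $A+B$ has two solutions starting at $0$.

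(b) Let $0<\alpha<\rho\le1$ and $\theta\ge0$. There are a semigroup $T$ as in §1.1, satisfying (S) with $\varphi(t)=C(\ell(t)^\theta/t)^{\rho/\alpha}$, and a Borel set $F$, such that uniqueness fails from every starting point for
$$b=0,\qquad\mu(x,dy)=1_F(x)\,1_{|y|<1}\,|y|^{-d-\alpha}\ell(|y|)^{-1-\theta}dy.$$

In (b) the integrand in (D) is $O(1/(t\ell(t)))$. For $\theta>0$, (1.1) holds with $\beta=\alpha$. So in Corollary 2(3) one cannot allow $\varphi(t)=O(t^{-\rho/\beta}\ell(t)^\varepsilon)$ for any $\varepsilon>0$.

**Corollary 6 (exact thresholds).**

1. For $A=-(-\Delta)^{\alpha/2}$, (W) holds for all $B$ of order $(\alpha,\gamma)$ if and only if $\gamma>\max\{1/2,1-\alpha/d\}$.
2. Let $0<\alpha<\rho\le1$. Then (W) holds for all $T$ satisfying (S) with $\varphi(t)=O(t^{-\rho/\alpha})$ and all $B$ of order $(\alpha,\gamma)$ if and only if $\gamma>1$.

*Proof.* Necessity follows from Theorem 5. For sufficiency in 1, apply Theorem 3 with $\gamma_*<1/\kappa<\min\{\gamma,1\}$. For sufficiency in 2,
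$$H_\rho(x,r)\le\sum_{k\ge0}2^{(1-k)\rho}\mu(x,\{|y|\ge2^{-k}r\})\le Cr^{-\alpha}\ell(r)^{-\gamma}.$$
Also $|b_r|\le Cr^{1-\alpha}\to0$, so the compensated drift vanishes. Hence Theorem 1 applies. ∎

**Scope.** I do not claim (G) in Theorem 3. Sharpness of (D) is shown only for $\rho\le1$. When $2\alpha\le d$, the endpoint $\kappa=d/(d-\alpha)$ in (1.2) is left open; this does not affect Corollary 6.

**Sources of ideas.** The resolvent perturbation and mollification arguments go back to Stroock and Varadhan [SV]. Obtaining positivity by bp-approximation follows [KK], although we approximate by bounded jump generators rather than by continuous coefficients. Maximal functions are used to control measurable jump terms in [MP]. Interpolation with imaginary powers is a technique of Stein. A square Dini threshold is classical for elliptic measure [FJK].

## 2. Preliminaries

Let $Q=\mathbb R\times\mathbb R^d$, with points $(s,x)$. Functions on $\mathbb R^d$ are viewed as time-independent functions on $Q$, and an initial law $\nu$ is identified with $\delta_0\otimes\nu$. For fixed $\lambda>0$ put
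$$Rg(s,x)=\int_0^\infty e^{-\lambda t}\,T_t[g(s+t,\cdot)](x)\,dt.$$
The *occupation measure* of a process $X$ is $\eta(g)=\mathbb E\int_0^\infty e^{-\lambda t}g(t,X_t)\,dt$. If $X$ solves the martingale problem for $L$ with initial law $\nu$, integration by parts gives
$$\eta\big((\lambda-\partial_s-L)u\big)=\nu(u),\qquad u\in C_c^\infty(\mathbb R)\otimes\mathcal D.\tag{2.1}$$

We use the following facts from Ethier–Kurtz [EK]. Functions are extended by $0$ to the one-point compactification $\widehat{\mathbb R}^d$.

* **(E1)** If $(1,0)$ is in the bp-closure of the graph of $L$, then a càdlàg solution in $\widehat{\mathbb R}^d$ that starts in $\mathbb R^d$ has càdlàg paths in $\mathbb R^d$ (Theorem 4.3.8). For Lévy-type operators with bounded characteristics the hypothesis holds, as one sees by dilating a cut-off function.
* **(E2)** A Lévy-type operator with bounded characteristics that maps $\mathcal D$ into $C_0$ has a solution for each initial law (Theorem 4.5.4 and (E1)).
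* **(E3)** Existence for all initial laws is preserved when a Borel jump generator with bounded rates is added (Proposition 4.10.2).
* **(E4)** Suppose solutions exist for all initial laws and their one-dimensional distributions are unique. Then solutions are unique and form a measurable Markov family (Theorems 4.4.2, 4.4.6 and Corollary 4.4.3). This requires a separable graph. Our operators have one, because they are continuous from $\mathcal D$ to $\mathcal B_b$; for $A$ this follows from the closed graph theorem.

**Lemma 7.** Let $(1,0)$ be in the bp-closure of the graph of $L$. Let $\mathbb P_n$ solve the martingale problem for $(L_n,\mathcal D)$ with initial law $\nu$ and occupation measure $\eta_n$. Suppose there are a Radon measure $\omega$ on $\mathbb R^d$ and $1\le p<\infty$ such that, for all $u\in\mathcal D$ and $g\in\mathcal B_b$,
$$\sup_n\|L_nu\|<\infty,\quad Lu\in L^p(\omega),\quad\eta_n(|L_nu-Lu|)\to0,\quad\limsup_n\eta_n(|g|)\le\|g\|_{L^p(\omega)}.$$
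Then the martingale problem for $L$ has a solution with initial law $\nu$.

*Proof.* By the first condition and [EK, Theorems 3.9.1, 3.9.4], a subsequence converges to a law $\mathbb P$ on the Skorokhod space over $\widehat{\mathbb R}^d$. Its occupation measure satisfies $\eta(|g|)\le\|g\|_{L^p(\omega)}$ for $g\in C_c$, and by regularity for all $g\in\mathcal B_b$.

Fix $u\in\mathcal D$ and choose $g\in C_c$ with $\|Lu-g\|_{L^p(\omega)}<\varepsilon$. Take times $s_i\le s<t$ that are not fixed discontinuities of $\mathbb P$, and $f_i\in C(\widehat{\mathbb R}^d)$ with $|f_i|\le1$. In the identity
$$\mathbb E_n\Big[\Big(u(X_t)-u(X_s)-\int_s^tL_nu(X_\tau)\,d\tau\Big)\prod_if_i(X_{s_i})\Big]=0,$$
replace $L_nu$ by $g$, pass to the limit, and replace $g$ by $Lu$. The total error is at most $2e^{\lambda t}\varepsilon$. Letting $\varepsilon\to0$ and using right continuity, we see that $\mathbb P$ is a solution in $\widehat{\mathbb R}^d$. Now apply (E1). ∎

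**Lemma 8.** Suppose that for every $\nu$ a solution for $L$ exists and that its occupation measure is determined by $\nu$. Write $Gg(x)=\eta(g)$ when $\nu=\delta_x$. If $Gg$ is continuous for all $g\in\mathcal B_b(Q)$, then (W) holds. If moreover $G\mathcal D\subset C_0$, then $S$ is Feller.

*Proof.* The measure $\eta$ determines the law of $X_t$ for almost every $t$, hence for all $t$ by right continuity. So (E4) applies. We have
$$S_tf=Gg\quad\text{for}\quad g(s,y)=t^{-1}e^{\lambda s}1_{[0,t]}(s)\,S_{t-s}f(y),$$
so $S$ is strong Feller. For $u\in\mathcal D$, the map $t\mapsto S_tu(x)$ is $\|Lu\|$-Lipschitz. Hence the law of $X_t$ is vaguely, and therefore weakly, continuous in $t$. This proves (W).

Let $0\le u\in\mathcal D$. If $\int_0^\infty e^{-\lambda t}S_tu(x)\,dt\to0$ as $|x|\to\infty$, the Lipschitz bound forces $S_tu(x)\to0$ for each $t$. Thus $S_tC_0\subset C_0$. The same bound gives strong continuity. ∎

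We also record two properties of $H=H_\rho$. Since $|b_r-b_{r'}|\le\int_{r\le|y|<r'}|y|\,\mu(x,dy)$,
$$H(x,r')\le2H(x,r),\qquad r^\rho H(x,r)\le2(r')^\rho H(x,r')\qquad(0<r\le r'\le1).\tag{2.2}$$
Finally, in the definition of $B$ one may replace the pair $(b,1_{|y|<1})$ by $(b_r,1_{|y|<r})$.

## 3. Proof of Theorem 1 and Corollary 2

Write $H=H_\rho$ and $r(t)=\varphi(t)^{-1/\rho}$.

**Step 1: approximation by bounded generators.** By (D) and (2.2), $\sup_xH(x,r)<\infty$ for every $r$. Moreover $r^\rho H(x,r)\to0$ as $r\to0$, for each $x$. For the integral term this is dominated convergence. For the drift term use
$$r^{\rho-1}|b_r|\le r^{\rho-1}|b_{r'}|+\int_{|y|<r'}|y|^\rho\mu(x,dy),$$
and let $r\to0$, then $r'\to0$.

If $\rho>1$, Taylor's formula gives $r\|\nabla u\|\le2\|u\|+r^\rho[u]_\rho$. Splitting the jumps at $|y|=r$ therefore gives, for every $\rho$,
$$|Bu(x)|\le C\,H(x,r)\big(\|u\|+r^\rho[u]_\rho\big).\tag{3.1}$$
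For $\varepsilon=1/n$ define
$$B_nu(x)=\int_{|y|\ge\varepsilon}(u(x+y)-u(x))\,\mu(x,dy)+1_{\rho>1}\frac{|b_\varepsilon(x)|}\varepsilon\Big(u\Big(x+\varepsilon\frac{b_\varepsilon(x)}{|b_\varepsilon(x)|}\Big)-u(x)\Big),$$
where the last term is $0$ if $b_\varepsilon(x)=0$. This is a jump generator with rate at most $H(x,\varepsilon)$, and
$$|(B_n-B)u(x)|\le\varepsilon^\rho H(x,\varepsilon)\,[u]_\rho.\tag{3.2}$$
Estimate (3.1) also holds for $B_n$, uniformly in $n$. For $r\ge\varepsilon$ this follows from (3.2) and (2.2). For $r<\varepsilon$ use $|B_nu(x)|\le2\|u\|H(x,\varepsilon)\le4\|u\|H(x,r)$.

**Step 2: the kernel $K$.** Fix $\delta_0\in(0,1)$ for which the supremum in (D) is finite. By (S) and the semigroup law, $[T_tf]_\rho\le\varphi(t\wedge\delta_0)\|f\|$ for all $t>0$. Hence
$$|BT_tf(x)|,\ |B_nT_tf(x)|\le k(x,t)\|f\|,\qquad k(x,t)=C\,H(x,r(t\wedge\delta_0)).$$
For $\delta<\delta_0$,
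$$\int_0^\infty e^{-\lambda t}k(x,t)\,dt\le\int_0^\delta k(x,t)\,dt+Ce^{-\lambda\delta}+C/\lambda.$$
By (D) we may fix $\lambda$ so that the left side is at most $1/2$ for all $x$. Then $K_n=B_nR$ is a signed kernel on $Q$ of norm at most $1/2$.

By (3.2), $\sup_{\|f\|\le1}|(B_n-B)T_tf(x)|\to0$ for each $(x,t)$, and this supremum is at most $2k(x,t)$. By dominated convergence, $K_n((s,x),\cdot)$ is Cauchy in total variation for each $(s,x)$. The limit is a signed kernel $K$ of norm at most $1/2$, with these properties:

* $Kh=BRh$ whenever $[Rh(s,\cdot)]_\rho<\infty$ for all $s$; in particular $K1=0$.
* If $g_n\to g$ bp, then $K_ng_n\to Kg$ bp.
* $K$ preserves time-independent functions.

**Step 3: uniqueness.** The space $C_c^\infty(\mathbb R)\otimes D(A)$ is dense in $C_0(Q)$ and invariant under the space-time semigroup. It is therefore a core for $\partial_s+A$, and so is $C_c^\infty(\mathbb R)\otimes\mathcal D$. Thus the functions $h=(\lambda-\partial_s-A)u$, with $u$ in the latter space, are dense in $C_0(Q)$. For such $h$, (2.1) reads
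$$\eta(h-Kh)=\nu(Rh).$$
Both sides are finite signed measures in $h$, so the identity holds on $\mathcal B_b(Q)$. Every solution therefore satisfies
$$\eta(g)=\nu\big(R(I-K)^{-1}g\big).\tag{3.3}$$
The same argument applies to $A+B_n$, with $K_n$ in place of $K$.

**Step 4: the bp-closure.** Consider the set of $h\in\mathcal B_b(\mathbb R^d)$ for which
$$(Rh,\ \lambda Rh-h+Kh)\tag{3.4}$$
lies in the bp-closure of the graph of $L$. This set is bp-closed and contains $(\lambda-A)\mathcal D$. So it contains $C_0$, and hence all of $\mathcal B_b$. The choice $h=\lambda$ shows that $(1,0)$ lies in the closure.

**Step 5: existence and (W).** By (E3) there are solutions for $A+B_n$ with initial law $\nu$. Their occupation measures are $\eta_n=\nu R\sum_{j\ge0}K_n^j$. Put $\bar\eta=\nu R(I-K)^{-1}$. By Step 2, $\eta_n(g_n)\to\bar\eta(g)$ whenever $g_n\to g$ bp. In particular $\bar\eta$ is a positive finite measure.

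By (3.2) and (2.2), $B_nu\to Bu$ bp for $u\in\mathcal D$. So Lemma 7 applies, with $p=1$ and $\omega$ the spatial marginal of $\bar\eta$. By (S), $Rh(0,\cdot)$ is continuous for every $h\in\mathcal B_b(Q)$. Now (3.3) and Lemma 8 give (W).

**Step 6: (G).** The full generator is bp-closed and contains the graph of $L$. Conversely, let $(u,g)$ belong to it. Then $u=G(\lambda u-g)=Rh$ with $h=(I-K)^{-1}(\lambda u-g)$. So $(u,g)$ has the form (3.4).

**Step 7: (F).** Under (V) we have $K(\lambda-A)u=Bu\in\mathcal B_0$ for $u\in\mathcal D$. Hence $KC_0\subset\mathcal B_0$. Let $f\in\mathcal B_0$. Then $T_\delta f\in C_0$, because $T_\delta f$ is continuous and $|f|$ has a majorant in $C_0$. Also
$$\|Kf-e^{-\lambda\delta}KT_\delta f\|\le\|f\|\sup_x\int_0^\delta k(x,t)\,dt,$$
since this holds for each $K_n$. Letting $\delta\to0$ gives $K\mathcal B_0\subset\mathcal B_0$. Hence $G\mathcal B_0\subset C_0$, and Lemma 8 gives (F). ∎

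**Proof of Corollary 2.** In case 1, (2.2) gives $H(x,r)\le Cr^{-\rho}$. In case 2, the definition gives $H(x,r)\le C/r$. In both cases (D) follows.

In case 3, put $\Phi(a)=\min\{1,a^{\rho\wedge1}\}$ if $\beta<1$, and $\Phi(a)=\min\{a,a^\rho\}$ if $\beta>1$. Then
$$H(x,r)\le C+1_{\beta>1}\frac Cr+2\int_{|y|<1}\Phi(|y|/r)\,\mu(x,dy).$$
For $\beta<1$ we used $b_r=\int_{|y|<r}y\,\mu(x,dy)$. Given $M$, we have $r(t)\ge Mt^{1/\beta}$ for small $t$. The function $\Phi$ is nondecreasing, and
$$\int_0^\infty\Phi\big(|y|/(Mt^{1/\beta})\big)\,dt=C(|y|/M)^\beta$$
with $C<\infty$. So the upper limit in (D) is at most $CM^{-\beta}$, and $M$ is arbitrary. ∎

## 4. Proof of Theorem 3

Set $v=0$ if no extra drift is present. Write $L=A+B^0+J$, where
$$Ju(x)=\int_{|y|\ge1}(u(x+y)-u(x))\,\mu(x,dy)$$
and $B^0=B-J+v\cdot\nabla$. Let $B_z^0$ be $B^0$ with its coefficients frozen at $z$. Norms $\|\cdot\|_p$ refer to $L^p(Q)$, and $\lambda\ge1$.

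Let $(\Delta_j)_{j\ge0}$ be a Littlewood–Paley decomposition in $x$. Its symbols are supported in $\Omega_0=\{|\xi|\le2\}$ and $\Omega_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Put
$$w_j=\lambda+\inf_{\Omega_j}\operatorname{Re}\psi.$$
Then $w_j\ge c2^{j\alpha}$ with $c$ independent of $\lambda$.

**Lemma 9.** For $2<p<\infty$ there is $C=C(d,p)$ such that
$$\Big\|\Big(\sum_j|w_j\Delta_jRh|^2\Big)^{1/2}\Big\|_p\le C\|h\|_p.$$

*Proof.* The operator $R$ is the Fourier multiplier $1/m$, where $m(\tau,\xi)=\lambda-i\tau+\psi(\xi)$. Let $p_0=2(p-1)$. The operators $U_th=\mathbb Eh(\cdot+t,\cdot+Z_t)$ form a strongly continuous semigroup of positive contractions on $L^{p_0}(Q)$. The Coifman–Weiss transference theorem [CW] states that, for $k\in L^1(0,\infty)$, the norm of $\int k(t)U_t\,dt$ is at most the norm of convolution with $k$ on $L^{p_0}(\mathbb R)$.

Take $k(t)=t^{z-1}e^{-\lambda t}/\Gamma(z)$ with $0<\operatorname{Re}z\le1$. Then $\int k(t)U_t\,dt$ has symbol $m^{-z}$, and $\hat k(\tau)=(\lambda+i\tau)^{-z}$. Apply Mikhlin's theorem to $\hat k$ and let $\operatorname{Re}z\to0$. This gives, uniformly in $\lambda$ and $\psi$,
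$$\|m(D)^{-iy}\|_{L^{p_0}\to L^{p_0}}\le Ce^{2|y|},\qquad y\in\mathbb R.\tag{4.1}$$

Consider the analytic family
$$F_zh=\big(w_j^z\,\Delta_j\,m(D)^{-z}h\big)_{j\le n},\qquad0\le\operatorname{Re}z\le p.$$
On $\mathbb R\times\Omega_j$ we have $|w_j/m|\le1$ and $|\arg m|\le\pi/2$. By Plancherel's theorem, $F_z:L^2\to L^2(\ell^2)$ has norm at most $Ce^{2|\operatorname{Im}z|}$ in the whole strip. On the line $\operatorname{Re}z=0$, (4.1) and the Littlewood–Paley inequality give the same bound for $F_z:L^{p_0}\to L^{p_0}(\ell^2)$. Since
$$\frac1p=\frac{1-1/p}{p_0}+\frac{1/p}2,$$
Stein's interpolation theorem [S1] bounds $F_1:L^p\to L^p(\ell^2)$ independently of $n$. ∎

Let $q=\kappa/(\kappa-1)\ge2$. The condition $\kappa(d-\alpha)<d$ is equivalent to $d/q<\alpha$. Fix $\sigma\in(d/q,\alpha)$ and a finite $p>\max\{q,1+d/\alpha\}$. For $h\in C_c^\infty(Q)$ define the lower semicontinuous function
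$$\mathcal Mh(s,x)=\sup_z\big|B_z^0[Rh(s,\cdot)](x)\big|.$$

**Lemma 10.** For all large $\lambda$ we have $\|\mathcal Mh\|_p\le\frac12\|h\|_p$.

*Proof.* Put $u=Rh$ and $u_j=\Delta_ju$, and suppress $s$. Since $u$ has bounded derivatives of all orders, $\sum u_j=u$ in $C_b^2$. Let
$$u_j^*(x)=\sup_y|u_j(x+y)|\,(1+2^j|y|)^{-\sigma}.$$
Peetre's maximal inequality [Tr, Theorem 1.6.2] states that $\|(w_ju_j^*)\|_{L^p(\ell^q)}\le C\|(w_ju_j)\|_{L^p(\ell^q)}$ when $\sigma>d/\min\{p,q\}$. As $q\ge2$, Lemma 9 gives
$$\|(w_ju_j^*)\|_{L^p(\ell^q)}\le C\|h\|_p.\tag{4.2}$$

We have $u_j=u_j*2^{jd}\Theta(2^j\cdot)$ for a fixed Schwartz function $\Theta$. Hence $|\nabla^iu_j(x+y)|\le C2^{ij}u_j^*(x)$ for $|y|\le2^{-j}$ and $i\le2$.

Suppose first that $v=0$. Use Taylor's formula for $|y|<2^{-j}$, and the definition of $u_j^*$ on the shells $2^{-k}\le|y|<2^{1-k}$, $1\le k\le j$. This gives
$$|B_z^0u_j(x)|\le Cu_j^*(x)\sum_{k=0}^j2^{(j-k)\sigma}H_2(z,2^{-k})=C\,2^{j\alpha}e_j(z)\,u_j^*(x),$$
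where
$$e_j(z)=\sum_{k=0}^j2^{-(\alpha-\sigma)(j-k)}\varepsilon_k(z),\qquad\varepsilon_k(z)=2^{-k\alpha}H_2(z,2^{-k}).$$
By Hölder's inequality and (4.2),
$$\|\mathcal Mh\|_p\le C\|h\|_p\,\sup_z\big\|\big(2^{j\alpha}w_j^{-1}e_j(z)\big)_j\big\|_{\ell^\kappa}.$$
By (1.2) and (2.2), the sequences $\varepsilon(z)$ are bounded in $\ell^\kappa$ and have uniformly small tails. So they form a relatively compact subset of $\ell^\kappa$. By Young's inequality, so do the sequences $e(z)$. The factors $2^{j\alpha}/w_j$ are uniformly bounded, and each tends to $0$ as $\lambda\to\infty$. Hence the supremum tends to $0$.

The extra drift contributes at most $\|v\|\,\|\nabla u\|_p$. By the Littlewood–Paley characterization of $W^{1,p}$ and Lemma 9,
$$\|\nabla u\|_p\le C\Big\|\Big(\sum_j|2^ju_j|^2\Big)^{1/2}\Big\|_p\le C\sup_j\frac{2^j}{w_j}\,\|h\|_p.$$
If $\operatorname{Re}\psi(\xi)/|\xi|\to\infty$, this supremum also tends to $0$ as $\lambda\to\infty$. ∎

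Fix such a $\lambda$ with $\lambda\ge2\|J\|$. The density of $Z_t$ satisfies $\|p_t\|\le\int e^{-t\operatorname{Re}\psi}d\xi\le C(t\wedge1)^{-d/\alpha}$. Since $p>1+d/\alpha$, the function $1_{t>0}e^{-\lambda t}p_t(y)$ lies in $L^{p'}(Q)$. So $R:L^p(Q)\to C_0(Q)$ is bounded.

By Lemma 10, $B^0R$ extends to an operator $K_0$ on $L^p(Q)$ of norm at most $1/2$. Define
$$G_0=R(I-K_0)^{-1}:L^p(Q)\to C_0(Q).$$

**Step 1: an estimate for every solution.** Let $\eta$ be the occupation measure of any solution. Since $L$ has bounded characteristics, (2.1) extends by density to all $u$ whose derivatives up to order two lie in $C_0(Q)$. Taking $u=Rh$ with $h\in C_c^\infty(Q)$ gives
$$\eta(h)=\nu(Rh)+\eta(JRh)+\eta(B^0Rh).\tag{4.3}$$
Thus $|\eta(h)|\le C_1\|h\|_p+\eta(\mathcal Mh)$.

Apply this to $h*\zeta$, where $\zeta\in C_c^\infty(Q)$ is an even probability density. Each $B^0_zR$ commutes with translations, so $\mathcal M(h*\zeta)\le(\mathcal Mh)*\zeta$. By Lemma 10 and duality,
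$$\|\eta*\zeta\|_{p'}\le C_1+\tfrac12\|\eta*\zeta\|_{p'}.$$
These norms are finite because $\eta$ is a finite measure. Letting $\zeta\to\delta_0$, we find that $\eta$ has a density with
$$\|\eta\|_{p'}\le2C_1.\tag{4.4}$$
Hence (4.3) extends to $h\in L^p(Q)$, and we obtain
$$\eta(g)=\nu(G_0g)+\eta(JG_0g),\qquad g\in L^p(Q).\tag{4.5}$$

**Step 2: existence.** First let $J=0$. Let $\zeta_n$ be a standard mollifier on $\mathbb R^d$, and put
$$B^{(n)}u(x)=\int\zeta_n(x-z)\,B_z^0u(x)\,dz.$$
By (E2), $A+B^{(n)}$ has a solution with initial law $\nu$. Since $|B^{(n)}Rh|\le\mathcal Mh$, these solutions satisfy (4.4) uniformly in $n$. Consequently
$$\mathbb E_n\int_0^\infty e^{-(\lambda+1)t}|g(X_t)|\,dt\le C\|g\|_{L^p(\mathbb R^d)}.$$

For $u\in\mathcal D$, the functions $B_z^0u$ are uniformly Lipschitz and have a common compact support. So $B^{(n)}u-\zeta_n*(B^0u)\to0$ uniformly, and $B^{(n)}u\to B^0u$ in $L^p(\mathbb R^d)$. Also $Au\in L^p(\mathbb R^d)$, by Minkowski's inequality. Lemma 7, with parameter $\lambda+1$ and $\omega$ a multiple of Lebesgue measure, gives a solution for $A+B^0$. By (E3), there is one for $L$.

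**Step 3: uniqueness, (W) and (F).** The operator $G_0$ commutes with time shifts. Applying (4.5) to $A+B^0$ therefore gives
$$G_0g(s,x)=\mathbb E_x^0\int_0^\infty e^{-\lambda t}g(s+t,X_t)\,dt,$$
where $\mathbb E^0_x$ refers to a solution for $A+B^0$ from $x$. So $G_0$ is given by a positive kernel of mass $1/\lambda$.

For Borel $0\le g\le1$, the functions $G_0g$ and $G_0(1-g)$ are increasing limits of continuous functions, hence lower semicontinuous. Their sum is constant, so both are continuous. Truncation in space and time also shows $G_0\mathcal B_0(\mathbb R^d)\subset C_0(\mathbb R^d)$.

By dominated convergence, (4.5) holds for all $g\in\mathcal B_b(Q)$. Since $\|JG_0\|\le1/2$ on $\mathcal B_b(Q)$, every solution for $L$ satisfies
$$\eta=\nu\,G_0(I-JG_0)^{-1}.$$
Lemma 8 gives (W). Under (V) we have $JC_0\subset\mathcal B_0$, so $G\mathcal B_0\subset C_0$. Lemma 8 then gives (F). ∎

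## 5. Proof of Theorem 5

Both examples rest on one observation. Let $\mathbb P$ and $\mathbb P'$ solve the martingale problems for $A$ and $A+D$, both from $x_0$. Suppose that the process spends zero time in a Borel set $F$ under $\mathbb P$, and zero time in $F^c$ under $\mathbb P'$. Then $\mathbb P\ne\mathbb P'$, and **both solve the martingale problem for $A+1_FD$.**

In this section $\eta(g)=\mathbb E'\int_0^\infty e^{-t}g(X_t)\,dt$ is a probability measure on $\mathbb R^d$. It satisfies
$$\eta(u-Au-Du)=u(x_0),\qquad u\in\mathcal D.\tag{5.1}$$

We use multilinear interpolation on dyadic grids:
$$\chi_{j,z}(x)=\prod_{i=1}^d(1-2^j|x_i-z_i|)^+,\qquad\Pi_ju=\sum_{z\in2^{-j}\mathbb Z^d}u(z)\,\chi_{j,z}.$$
Each $\Pi_j$ is a Markov operator on $C_0$. It moves $x$ to a vertex of its dyadic cube, by a jump of mean zero and length at most $\sqrt d\,2^{-j}$. Moreover $\Pi_j\Pi_k=\Pi_{j\wedge k}$.

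### 5.1 Part (a)

Let $x_0=0$, $\gamma=\gamma_*$, $c_j=2^{j\alpha}j^{-\gamma}$, and
$$D=\sum_{j\ge d}c_j(\Pi_j-I).$$
All jumps are shorter than $1$ and each level has mean zero, so $D$ has the form in §1.1 with $b=0$. Level $j$ contributes nothing to $b_r$ if $\sqrt d\,2^{-j}<r$. Otherwise it contributes at most $c_jr$, again because its mean is zero. Therefore
$$H_2(x,r)\le C\sum_jc_j\min\{1,(2^jr)^{-2}\}\le Cr^{-\alpha}\ell(r)^{-\gamma}.\tag{5.2}$$
So $D$ has order $(\alpha,\gamma)$, and so does $1_FD$ for any $F$. Since $D$ maps $\mathcal D$ into $C_c$, a solution $\mathbb P'$ exists by (E2).

We show that **$\eta$ is singular**. This suffices: take for $F$ a Lebesgue null set carrying $\eta$. The stable process has transition densities, so it spends zero time in $F$.

Let $f$ be the density of the absolutely continuous part of $\eta$. Call $x\ne0$ *good* if $0<f(x)<\infty$ and the total variation of $\eta-f(x)\,dy$ on the ball $\mathbb B(x,r)$ is $o(r^d)$. By the differentiation theorem, almost every point of $\{f>0\}$ is good. It remains to show that the good points form a null set.

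**Case 1: $\gamma=1/2$.** Let $u=1_{[1/4,3/4)^d}*\zeta$, where $\zeta$ is a smooth probability density supported in $(-1/4,1/4)^d$. Then $0\le u\in C_c^\infty((0,1)^d)$. For $i\ge1$, every translate of $[1/4,3/4)^d$ contains exactly $2^{(i-1)d}$ points of $2^{-i}\mathbb Z^d$. Hence $\int\Pi_iu=\int u=2^{-d}$ for $i\ge1$.

Fix a good $x$. Put $z_j(x)=2^{-j}\lfloor2^jx\rfloor$ and $u_j(y)=u(2^j(y-z_j(x)))$. Then $\Pi_ku_j=0$ for $k\le j$, and $\int\Pi_ku_j=\int u_j$ for $k>j$. So, for $j\ge d$,
$$\int Du_j\,dy\le-c_j2^{-(j+1)d}.$$
The function $Du_j$ is supported in the closed dyadic cube of side $2^{-j}$ containing $x$. By (5.2), $|Du_j|\le Cc_j$. Also $u_j(0)=0$ for large $j$. Since $x$ is good, (5.1) gives
$$\eta(Au_j)\ge-\eta(Du_j)\ge c_j2^{-jd}\big(2^{-d}f(x)-o(1)\big).$$
Put $\Psi=Au$ and
$$V_j\eta(x)=2^{jd}\int\Psi\big(2^j(y-z_j(x))\big)\,\eta(dy).$$
By the scaling of $A$, we have $V_j\eta(x)\ge j^{-1/2}(2^{-d}f(x)-o(1))$. Thus
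$$\sum_j|V_j\eta(x)|^2=\infty\quad\text{at every good point }x.\tag{5.3}$$

On the other hand, this sum is finite almost everywhere for any finite measure. To see this, let $g\in L^2$. Sobolev's inequality on each dyadic cube and Plancherel's theorem give
$$\|V_jg\|_{L^2}^2\le C\int(1+|2^{-j}\xi|)^{2d}\,|\hat\Psi(2^{-j}\xi)|^2\,|\hat g(\xi)|^2\,d\xi.$$
Since $\hat\Psi=-|\xi|^\alpha\hat u$, the operator $V=(V_j)_{j\ge1}$ is bounded from $L^2$ to $L^2(\ell^2)$.

Next, $|\nabla^i\Psi(y)|\le C(1+|y|)^{-d-\alpha-i}$ for $i=0,1$, and $1+2^j|y-z_j(x)|\asymp1+2^j|y-x|$. So the $\ell^2$-valued kernel of $V$ is bounded by $C|x-y|^{-d}$, and its $y$-gradient by $C|x-y|^{-d-1}$. By the Hilbert-space-valued Calderón–Zygmund theorem [S2, Chapter I, §§5–6], these bounds and $L^2$ boundedness imply that $V$ is of weak type $(1,1)$. Mollifying $\eta$ and using Fatou's lemma gives
$$|\{x:\|V\eta(x)\|_{\ell^2}>M\}|\le C/M.$$
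By (5.3), the good points form a null set.

**Case 2: $\gamma=1-\alpha/d>1/2$.** Let $x$ be good. Suppose $z\in2^{-j}\mathbb Z^d$ and $|x-z|<r\le2^{-j}$. Put $u=u_0((\cdot-z)/r)$, where $u_0\in\mathcal D$ is supported in the open unit ball and $0\le u_0\le1=u_0(0)$. Then $\Pi_ju=\chi_{j,z}$.

Let $L'=A+D-c_j\Pi_j$. We have $L'u\ge0$ wherever $u=0$. By scaling and (5.2), $|L'u|\le Cr^{-\alpha}$ everywhere. So (5.1) gives
$$c_j\,\eta(\chi_{j,z})\le\eta(u-L'u)\le Cr^{-\alpha}\,\eta(\mathbb B(x,2r)).$$
For $j\ge j(x)$, the left side is at least $\frac12f(x)c_j2^{-jd}$ and the right side is at most $Cf(x)r^{d-\alpha}$. Hence $(2^jr)^{d-\alpha}\ge cj^{-\gamma}$. So there is $c_0\in(0,1)$ such that every good $x$ satisfies
$$\operatorname{dist}(2^jx,\mathbb Z^d)\ge c_0\,j^{-1/d}\quad\text{for all large }j.\tag{5.4}$$

We show that (5.4) fails for almost every $x\in[0,1)^d$, and hence almost everywhere by periodicity. Let $n_j$ be the least integer with $\sqrt d\,2^{-n_j}<c_0j^{-1/d}$. Let $E_j$ be the event that the binary digits $j+1,\dots,j+n_j$ of all coordinates of $x$ vanish. Then $|E_j|\asymp1/j$, and the inequality in (5.4) fails on $E_j$.

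Let $i<j$. If $i+n_i\le j$, then $E_i$ and $E_j$ are independent. Otherwise $|E_i\cap E_j|\le2^{-d(j-i)}|E_j|$. So the variance of $\sum_{j\le n}1_{E_j}$ is at most three times its mean, and the mean tends to infinity. By Chebyshev's inequality, almost every $x$ lies in infinitely many $E_j$. The good points again form a null set. This proves (a).

### 5.2 Part (b)

**The semigroup.** Let $a_j=2^{j\alpha}(j+1)^{-\theta}$, $\Lambda_{-1}=0$ and $\Lambda_j=\sum_{k=0}^ja_k\asymp a_j$. For $t>0$ define
$$T_t=\sum_{j\ge0}\big(e^{-t\Lambda_{j-1}}-e^{-t\Lambda_j}\big)\Pi_j.$$
Thus $T_t=\mathbb E\,\Pi_{N_t}$, where $\mathbb P(N_t>j)=e^{-t\Lambda_j}$. The minimum of independent copies of $N_t$ and $N_s$ has the law of $N_{t+s}$, so $T$ is a semigroup. It is conservative. It is Feller, because $\Pi_jf\to f$ uniformly for $f\in C_0$.

For $0<t<1$, let $n$ be the least index with $t\Lambda_n\ge1$. Then $2^{n\alpha}\le C\ell(t)^\theta/t$, and $\Lambda_{n+i}\ge c2^{i\alpha/2}\Lambda_n$ for $i\ge0$. Since $[\Pi_jf]_\rho\le C2^{j\rho}\|f\|$,
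$$[T_tf]_\rho\le C\|f\|\sum_j2^{j\rho}e^{-t\Lambda_{j-1}}\le C2^{n\rho}\|f\|\le C\big(\ell(t)^\theta/t\big)^{\rho/\alpha}\|f\|.$$

**The core.** Fix $\sigma\in(\alpha,1)$, and let $\mathrm{Lip}_c$ denote the compactly supported Lipschitz functions. We have $\|\Pi_ju-u\|\le C2^{-j\sigma}[u]_\sigma$. By dominated convergence, $\mathrm{Lip}_c\subset D(A)$, with
$$Au=\sum_ja_j(\Pi_ju-u),\qquad\|Au\|\le C[u]_\sigma.$$
The operators $\Pi_j$ do not increase the coordinatewise Lipschitz constants, and they enlarge supports by at most $\sqrt d$. So $\mathrm{Lip}_c$ is dense and $T$-invariant, hence a core. Mollifications of $u\in\mathrm{Lip}_c$ converge in $\|\cdot\|+[\cdot]_\sigma$, so $\mathcal D$ is a core too.

**The perturbation.** Let $F$ be the complement of the countable set $\bigcup_j2^{-j}\mathbb Z^d$. Then $T_t1_F=0$ for $t>0$, so the $T$-process spends zero time in $F$. Put
$$Du(x)=\int(u(x+y)-u(x))\,\mu_0(dy),\qquad\mu_0(dy)=1_{|y|<1}|y|^{-d-\alpha}\ell(|y|)^{-1-\theta}dy.$$
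By (E2), $A+D$ has a solution $\mathbb P'$ from any $x_0$. By mollification, (5.1) extends to $\mathrm{Lip}_c$. It remains to show that $\eta(\{z\})=0$ for every dyadic point $z$.

For $j$ so large that $z\in2^{-j}\mathbb Z^d$, put $g_j=\chi_{j,z}-\chi_{j+1,z}$. Then $g_j\ge0$ and $\sum_jg_j\le1$. We have $\Pi_kg_j=0$ for $k\le j$ and $\Pi_kg_j=g_j$ for $k>j$. Hence $Ag_j=-\Lambda_jg_j$, and (5.1) gives
$$(1+\Lambda_j)\,\eta(g_j)\ge\eta(Dg_j).\tag{5.5}$$

The function $g_j$ vanishes outside $W_j=\{x:0<|x-z|\le\sqrt d\,2^{-j}\}$, so $Dg_j\ge0$ outside $W_j$. Since $\int g_j=(1-2^{-d})2^{-jd}$, we have $Dg_j(z)\ge ca_j/j$ for large $j$. Everywhere,
$$|Dg_j|\le C\int\min\{1,2^j|y|\}\,\mu_0(dy)\le Ca_j/j.$$
Therefore
$$\eta(Dg_j)\ge\frac{a_j}j\big(c\,\eta(\{z\})-C\,\eta(W_j)\big).$$
The sets $W_j$ decrease to the empty set, so $\eta(W_j)\to0$. If $\eta(\{z\})>0$, then (5.5) gives $\eta(g_j)\ge c'/j$ for all large $j$. This contradicts $\sum_jg_j\le1$. Hence $\eta(F^c)=0$, and $B=1_FD$ is the required perturbation. ∎
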